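\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Strong Haagerup Inequalities]{Free Complexification and Optimal Strong Haagerup Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan proved a strong Haagerup inequality for families of operators whose joint $\ast$-distribution is invariant under free complexification and under the hyperoctahedral quantum groups. We remove the quantum symmetry and find the best constant for every degree $d$ and every real exponent $2<p\le\infty$. If $K_p$ is the $L^2$-$L^p$ constant in degree one, then the constant in degree $d$ is at most $K_p\max\{d^{1/p},\|c^{d-1}\|_p\}$, where $c$ is circular, and the second factor cannot be lowered. We also obtain the best constants in the original inequalities of Brannan and of Kemp-Speicher, and we reduce the constant for the free unitary quantum groups to within a factor $2\sqrt2$ of its optimal value.
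\end{abstract}
\maketitle

\section{Introduction}

Haagerup's inequality \cite{Ha} bounds the convolution norm of a function on a free group, supported on the words of length $d$, by $d+1$ times its $\ell^2$-norm. Kemp and Speicher found that the growth drops to $\sqrt d$ when no inverses of generators occur, and that this is a general feature of R-diagonal operators.

To state their result, let $(\A,\varphi)$ be a tracial C$^\ast$-probability space with $L^p$-norms $\|\cdot\|_p$. A \textit{homogeneous polynomial of degree $d\ge1$} in a family $\{x_r\}_{r\in\Lambda}\subset\A$ is a finite sum
$$T=\sum_{i:[d]\to\Lambda}a_i\,x_{i(1)}x_{i(2)}\cdots x_{i(d)},\qquad(a_i\in\C).$$

\begin{thm}\cite[Theorem 1.3]{KeSp}\label{thm_KS}
If the $x_r$ are $\ast$-free copies of an R-diagonal operator $x$, then
$$\|T\|_\infty\le515\sqrt e\,\frac{\|x\|_\infty^2}{\|x\|_2^2}\,\sqrt d\,\|T\|_2.$$
If the free cumulants of $x$ are non-negative, the ratio of norms need not be squared and the factor $515$ can be omitted.
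\end{thm}

Brannan replaced freeness by two symmetries of the joint $\ast$-distribution, which we recall in Section \ref{section_prelims}.

\begin{thm}\cite[Theorem 1.4]{Br}\label{thm_Br}
If $\{x_r\}_{r\in\Lambda}$ is $H^+$-invariant and invariant under free complexification, and $x$ is any member of the family, then
$$\|T\|_p\le4^5(3e)^2\sqrt e\,\frac{\|x\|_p^2}{\|x\|_2^2}\,\sqrt{d+1}\,\|T\|_2,\qquad(p\in2\N\cup\{\infty\}).$$
\end{thm}

To our knowledge, Theorem \ref{thm_Br} has not been sharpened since. Other extensions of Theorem \ref{thm_KS} treat operator coefficients \cite{dS}, non-Kac quantum groups \cite{Yo} and $q$-circular systems \cite{KeMi}. There are also Khintchine and Rosenthal inequalities for general words in free products \cite{RiXu,JuPaXu}, but their constants grow at least linearly in $d$.

In this paper we show that the quantum symmetry in Theorem \ref{thm_Br} is needed only in degree one. Put
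$$K_p=\sup\big\{\|y\|_p:\ y\in\operatorname{span}\{x_r\}_{r\in\Lambda},\ \|y\|_2\le1\big\}.$$
Finiteness of $K_p$ is necessary for an $L^2$-$L^p$ inequality in any degree (Remark \ref{rem_necessary}), and it is automatic for finite families. With $c$ a standard circular element, define
$$\gamma_{d,p}=\begin{cases}d^{1/p},&2<p\le4,\\ \|c^{d-1}\|_p,&4\le p\le\infty.\end{cases}$$
The two expressions agree at $p=4$. For $p\ge4$ we have $d^{\frac12-\frac1p}\le\gamma_{d,p}\le(ed)^{\frac12-\frac1p}$, and $\gamma_{d,\infty}^2=d^d/(d-1)^{d-1}$. Here is our main result.

\begin{thm}\label{thm_main}
Let $\{x_r\}_{r\in\Lambda}$ be any family in a tracial C$^\ast$-probability space whose joint $\ast$-distribution is invariant under free complexification. Let $2<p\le\infty$ and suppose $K_p<\infty$. Then every homogeneous polynomial $T$ of degree $d$ satisfies
$$\|T\|_p\le\gamma_{d,p}\,K_p\,\|T\|_2.$$
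For each $d$ and $p$, the constant $\gamma_{d,p}$ is the smallest one valid for all such families.
\end{thm}

In particular $\|T\|_\infty\le\sqrt{ed}\,K_\infty\|T\|_2$. For powers of a single R-diagonal operator, this last bound goes back to Larsen \cite{La}. Our method also gives the best constants under the original hypotheses of Theorems \ref{thm_Br} and \ref{thm_KS}.

\begin{thm}\label{thm_H}
Under the hypotheses of Theorem \ref{thm_Br}, for $p\in2\N\cup\{\infty\}$,
$$\|T\|_p\le\|c^{2d-1}\|_p\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2\le(2ed)^{\frac12-\frac1p}\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2,$$
and the constant $\|c^{2d-1}\|_p$ is optimal for each $d$ and $p$. For arbitrary $2<p\le\infty$, the best constant in its place lies between $\gamma_{d,p}$ and $2\gamma_{d,p}$.
\end{thm}

\begin{thm}\label{thm_free}
If the $x_r$ are $\ast$-free copies of an R-diagonal operator $x$, then for all $4\le p\le\infty$,
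$$\|T\|_p\le\|c^d\|_p\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2,$$
and the constant $\|c^d\|_p$ is optimal for each $d$ and $p$.
\end{thm}

The proofs in \cite{KeSp,dS,Br} estimate a sum over non-crossing partitions term by term, which requires $p$ to be even. We instead remove the letters of $T$ one at a time. Each removal consists of two comparisons. The first replaces a Haar unitary by a circular element. It is a Lindeberg argument based on a theorem of Hein\"avaara \cite{He1,He2}. The second replaces the variables in the last position by a single multiple of a projection. It rests on a noncommutative analogue of Lorentz's rearrangement inequality \cite{Lo}, and on a concavity argument modelled on the classical study of best constants in Rosenthal's inequality \cite{Ut}.

Section \ref{section_prelims} fixes notation and collects background. Theorem \ref{thm_main} is proved in Section \ref{section_main}. Section \ref{section_symmetric} contains the proofs of Theorems \ref{thm_H} and \ref{thm_free}, together with a version for bi-invariant arrays. Section \ref{section_qg} treats the free unitary quantum groups.

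\section{Preliminaries and Notation}\label{section_prelims}

We use \cite{NiSp} as our reference for free cumulants, R-diagonal elements and the $S$-transform.

\subsection{Noncommutative Probability Spaces and Free Complexification}

All traces are faithful. We pass from $\A$ to the von Neumann algebra it generates, and enlarge it by free and tensor products when convenient. The word ``free'' always means ``$\ast$-free''. We write $[n]=\{1,\dots,n\}$ and
$$\sigma=\Tr\otimes\varphi,\qquad\|y\|_p=\sigma\big((y^*y)^{p/2}\big)^{1/p},\qquad(y\in M_{l,m}(\A)),$$
where $\Tr$ is not normalized. Throughout, $q=p/2$.

An R-diagonal element $x$ is distributed as $u|x|$, where $u$ is a Haar unitary free from $|x|$. If $|x|$ is distributed as the modulus of a standard semicircular element, then $x$ is circular.

\begin{defn}
A family $\{x_r\}$ is \textit{invariant under free complexification} if it has the same joint $\ast$-distribution as $\{zx_r\}$, where $z$ is a Haar unitary free from the family.
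\end{defn}

Every family of the form $\{zw_r\}$, with $z$ free from $\{w_r\}$, has this property. The next lemma is an observation from \cite{KeSp,dS}, in the form we need.

\begin{lem}\label{lem_decouple}
Let $y_1,\dots,y_n\in M_{l,1}(\A)$. Let $v,v^{(1)},\dots,v^{(d)}$ be rows of length $l$ whose entries are free Haar unitaries, free from $\A$. Then
$$\sum_ia_i\,vy_{i(1)}\cdots vy_{i(d)}\qquad\text{and}\qquad\sum_ia_i\,v^{(1)}y_{i(1)}\cdots v^{(d)}y_{i(d)}$$
have the same $L^p$-norm for every $p$.
\end{lem}

\begin{proof}
Call either sum $T$, and expand $\varphi((TT^*)^k)$ in free cumulants. Label each unitary letter by its position in its copy of $T$, and give the letters of $T^*$ the labels of their adjoints. In a contributing partition, each block containing a unitary letter consists of unitary letters, alternately starred and unstarred. The letters between two consecutive elements of such a block form a union of blocks, so they include equally many starred and unstarred unitaries. This forces the two elements to have the same label. The two expansions therefore have the same terms.
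\end{proof}

In particular, if $z$ is a Haar unitary free from $b$, then $|(zb)^d|$ is distributed as $|b_1\cdots b_d|$, where the $b_j$ are free copies of $b$.

\subsection{Circular Elements and Free Multiplicative Convolution}

For $k\ge1$, the moments and norm of $c^{k-1}$ are \cite{La,Or}
\begin{equation}\label{eqn_FC}
\|c^{k-1}\|_{2m}^{2m}=\frac1m\binom{km}{m-1},\qquad\|c^{k-1}\|_\infty^2=\frac{k^k}{(k-1)^{k-1}}\le ek.
\end{equation}
The first formula extends to real $m$ by means of the Gamma function \cite{HaMo}. Since $\|c^{k-1}\|_2=1$ and $\|c^{k-1}\|_4^4=k$, H\"older's inequality gives $\|c^{k-1}\|_p\le(ek)^{1/2-1/p}$ for $p\ge2$. It also shows that $\|c^{k-1}\|_p$ is at least $k^{1/2-1/p}$ for $p\ge4$, and at most that quantity for $2\le p\le4$. Hence $\gamma_{d,p}=\max\{d^{1/p},\|c^{d-1}\|_p\}$.

Given $b$ with $\|b\|_2=1$, and $L\ge1$, put
$$\Pi_d(b)=b_1c_1b_2c_2\cdots c_{d-1}b_d,\qquad b^{[L]}=\sqrt L\,b\otimes P_L.$$
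Here the $b_j$ are copies of $b$, the $c_j$ are circular, all of them are free, and $P_L$ is a projection of trace $1/L$. Note that $\|b^{[L]}\|_p=L^{1/2-1/p}\|b\|_p$.

\begin{lem}\label{lem_S}
Let $2<p\le\infty$.
\begin{enumerate}
\item[(i)] $\|\Pi_d(1^{[L]})\|_p=L^{\frac12-\frac1p}\|c^{d-1}\|_p$ and $\|\Pi_d(|c|^{[L]})\|_p=L^{\frac12-\frac1p}\|c^{2d-1}\|_p$.
\item[(ii)] If $x_L=zb^{[L]}$, with $z$ a Haar unitary free from $b^{[L]}$, then
$$\liminf_{L\to\infty}L^{\frac1p-\frac12}\|x_L^d\|_p\ge\|\Pi_d(b)\|_p.$$
\end{enumerate}
\end{lem}

\begin{proof}
For $\|a\|_2=1$, let $\chi_a$ be the compositional inverse of $\sum_{k\ge1}\|a\|_{2k}^{2k}w^k$. Multiplicativity of the $S$-transform says that $\chi_{aa'}=\frac{1+w}w\chi_a\chi_{a'}$ for free $a,a'$. We have $\chi_{c^k}=w(1+w)^{-k-1}$ for $k\ge0$. Therefore
$$\chi_{\Pi_d(b)}(w)=w^{1-d}\chi_b(w)^d,\qquad\chi_{b^{[L]}}(w)=L^{-1}\chi_b(Lw).$$
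So $|\Pi_d(b^{[L]})|$ is distributed as $|\Pi_d(b)^{[L]}|$. Also $\chi_{\Pi_d(1)}=\chi_{c^{d-1}}$ and $\chi_{\Pi_d(|c|)}=\chi_{c^{2d-1}}$. This proves (i).

In the same way, $L\chi_{x_L^d}(w/L)=(1+w/L)^{d-1}\chi_{\Pi_d(b)}(w)$. Hence $L^{1-k}\|x_L^d\|_{2k}^{2k}\to\|\Pi_d(b)\|_{2k}^{2k}$ for every $k$. Put $X_L=|x_L^d|^2$ and $X=|\Pi_d(b)|^2$. The probability measures $f\mapsto\varphi(X_Lf(X_L/L))$ converge in moments, hence weakly, to the compactly supported measure $f\mapsto\varphi(Xf(X))$. Both the moment of order $q-1$ and the supremum of the support are weakly lower semicontinuous, and (ii) follows.
\end{proof}

\subsection{Divided Differences and Trace Functions}

We write $f[t_0,\dots,t_k]$ for divided differences. If $f\in C^k[0,\infty)$, this is a continuous symmetric function of the nodes, and it is non-negative when $f^{(k)}\ge0$.

Let $f(t)=t^{l+\theta}$, with $l\ge0$ an integer and $0<\theta<1$. Put $C_\theta=\sin(\pi\theta)/\pi$. Then $f(t)=C_\theta\int_0^\infty\frac{t^{l+1}}{\lambda+t}\lambda^{\theta-1}d\lambda$. The fraction is a monic polynomial of degree $l$ plus $(-\lambda)^{l+1}/(\lambda+t)$. Consequently, for $w_1,\dots,w_l,t\ge0$,
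\begin{equation}\label{eqn_dd}
f[w_1,\dots,w_l,t]=C_\theta\int_0^\infty\Big(1-\frac{\lambda\,\omega(\lambda)}{\lambda+t}\Big)\lambda^{\theta-1}d\lambda,\qquad\omega(\lambda)=\prod_{i=1}^l\frac\lambda{\lambda+w_i}.
\end{equation}

We will need the following theorem of Hein\"avaara. It was proved in \cite{He1}, and is the case $k=4$ of \cite[Corollary 1.2]{He2}.

\begin{thm}\label{thm_He}
Let $A,B$ be Hermitian matrices and let $f:\R\to\R$ be smooth with $f^{(4)}\ge0$. Then the fourth derivative of $t\mapsto\Tr f(A+tB)$ is non-negative.
\end{thm}

\subsection{The Hyperoctahedral Quantum Group}

The algebra of $H_n^+$ \cite{BaBiCo} is the universal C$^\ast$-algebra generated by self-adjoint elements $u_{rs}$, $r,s\in[n]$, such that $[u_{rs}]$ is unitary and any two different entries in one row or one column have product zero. An $n$-tuple $\{x_r\}$ is \textit{$H_n^+$-invariant} if
\begin{equation}\label{eqn_inv}
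\varphi\big(x_{i(1)}^{\epsilon(1)}\cdots x_{i(k)}^{\epsilon(k)}\big)1=\sum_{j:[k]\to[n]}u_{i(1)j(1)}\cdots u_{i(k)j(k)}\,\varphi\big(x_{j(1)}^{\epsilon(1)}\cdots x_{j(k)}^{\epsilon(k)}\big)
\end{equation}
for all $k$, all $i:[k]\to[n]$ and all $\epsilon:[k]\to\{1,\ast\}$. A family is \textit{$H^+$-invariant} if each of its finite subfamilies is invariant in this sense. An array $\{x_{rs}\}$ is \textit{$H_n^+$-bi-invariant} if the corresponding identities hold for the left action on the first index and for the right action on the second \cite[Section 2]{Br}.

\section{Strong Haagerup Inequalities}\label{section_main}

In this section we prove Theorem \ref{thm_main}. We first state the estimate that removes one letter. Given $y_1,\dots,y_n\in M_{l,m}(\A)$, orthonormal for $\|\cdot\|_2$, write
$$y(\alpha)=\sum_r\alpha_ry_r,\qquad K_p(y)=\sup\{\|y(\alpha)\|_p:\ \alpha\in\C^n,\ |\alpha|=1\}.$$

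\begin{defn}\label{defn_majorant}
Let $4\le p<\infty$. A positive element $b$ with $\|b\|_2=1$ is a \textit{$p$-majorant} of $y$ if one of the following holds:
\begin{enumerate}
\item[(a)] $b$ is distributed as $1^{[L]}$ for some $L\ge1$, and $K_p(y)\le L^{1/2-1/p}$;
\item[(b)] $p$ is an even integer, and $K_{2k}(y)\le\|b\|_{2k}$ for $1\le k\le p/2$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop_step}
Let $y$ be as above, and let $W=(W_1,\dots,W_n)$ be a row with entries in $\A$.
\begin{enumerate}
\item[(i)] Let $4\le p<\infty$ and let $b\in\A$ be a $p$-majorant of $y$. Let $v$ be a row of $l$ free Haar unitaries or of $l$ free circular elements, and let $c$ be circular. If $v$ and $c$ are each free from $\A$, then
$$\Big\|\sum_rW_r\,v\,y_r\Big\|_p\le\|b\,c\,W\|_p.$$
\item[(ii)] Let $2<p<4$ and $l=1$. If $u$ is a Haar unitary free from $\A$, then
$$\Big\|\sum_rW_r\,u\,y_r\Big\|_p^p\le\|W\|_p^p+K_p(y)^p\|W\|_2^p.$$
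\end{enumerate}
\end{prop}

We will use the following remark several times. If $G=[G_{sr}]\in M_n(\C)$ is positive, then diagonalizing $G$ shows that $\sum G_{sr}y_s^*y_r$ is $\Tr G$ times a convex combination of elements $y(\alpha)^*y(\alpha)$ with $|\alpha|=1$. Hence it is positive, and for $k\ge1$,
\begin{equation}\label{eqn_convex}
\sigma\Big(\sum_{r,s}G_{sr}y_s^*y_r\Big)=\Tr G,\qquad\Big\|\sum_{r,s}G_{sr}y_s^*y_r\Big\|_k\le K_{2k}(y)^2\Tr G.
\end{equation}

\subsection{Proof of the Inequality in Theorem \ref{thm_main}}

We assume Proposition \ref{prop_step} for now, and iterate it.

\begin{cor}\label{cor_iterate}
Let $y_1,\dots,y_n\in M_{l,1}(\A)$ be orthonormal, and let $v$ be a row of $l$ free Haar unitaries, free from $\A$. Let $T$ be a homogeneous polynomial of degree $d$ in the variables $vy_r$.
\begin{enumerate}
\item[(i)] If $4\le p<\infty$ and $b$ is a $p$-majorant of $y$, then $\|T\|_p\le\|\Pi_{d+1}(b)\|_p\|T\|_2$.
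\item[(ii)] If in addition $l=1$, then $\|T\|_p\le\|\Pi_d(b)\|_p\|T\|_2$.
\item[(iii)] If $2<p<4$ and $l=1$, then $\|T\|_p\le d^{1/p}K_p(y)\|T\|_2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem_decouple} we may use a separate row $v^{(k)}$ in position $k$. For $0\le k\le d$, let $T_k$ be the row indexed by $f\in[n]^{d-k}$ with entries
$$T_{k,f}=\sum_{i\in[n]^k}a_{(i,f)}\,v^{(1)}y_{i(1)}\cdots v^{(k)}y_{i(k)}.$$
Then $T_d=T$, and $T_0$ is the row of coefficients. Let $y_{r,f}$ be the matrix with $y_r$ in column $f$ and zeros elsewhere. Then
$$T_k=\sum_{r,f}T_{k-1,(r,f)}\,v^{(k)}\,y_{r,f}.$$
The $y_{r,f}$ are orthonormal. For $s\ge2$ they have the same constants $K_s$ as the $y_r$, because
$$\Big\|\sum_{r,f}\alpha_{rf}y_{r,f}\Big\|_s^2=\Big\|\sum_fy(\alpha_{\cdot f})y(\alpha_{\cdot f})^*\Big\|_{s/2}\le K_s(y)^2|\alpha|^2.$$
Freeness gives $\|T_k\|_2=\|T_{k-1}\|_2$. We normalize so that all these norms equal $1$. Then $\|T_1\|_p\le K_p(y)$ when $l=1$, and (iii) follows by applying Proposition \ref{prop_step}(ii) $d-1$ times.

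Now let $p\ge4$. If $V$ is free from $\A$ and all the rows $v^{(k)}$, Proposition \ref{prop_step}(i) gives
$$\|VT_k\|_p\le\|b'c'\,VT_{k-1}\|_p,$$
where $b'$ and $c'$ are new free copies of $b$ and $c$. Starting from $V=1$ and $k=d$, after $d$ steps we obtain $\|T\|_p\le\|\Pi_d(b)c\|_p$. The one-element family $\{1\}$ has $b$ as a majorant. One more application, with $v=c$, therefore proves (i).

For (ii), the case $d=1$ is immediate. If $d\ge2$, stop after $d-1$ steps, at
$$\|T\|_p\le\|\Pi_{d-1}(b)\,c\,T_1\|_p=\Big\|\sum_{r,f}a_{(r,f)}\Pi_{d-1}(b)\,(cv^{(1)})\,y_{r,f}\Big\|_p.$$
The element $cv^{(1)}$ is circular and free from the other terms. Proposition \ref{prop_step}(i) bounds the right side by $\|b'c'\,\Pi_{d-1}(b)\|_p=\|\Pi_d(b)\|_p$.
\end{proof}

Let $T$ be as in Theorem \ref{thm_main}. Choose an orthonormal basis $y_1,\dots,y_n$ for the span of the variables that occur in $T$. By invariance under free complexification, we may replace each $y_r$ by $zy_r$. For $2<p<4$, the inequality is Corollary \ref{cor_iterate}(iii). For $4\le p<\infty$, take $b=1^{[L]}$ with $L^{1/2-1/p}=K_p$, and combine Corollary \ref{cor_iterate}(ii) with Lemma \ref{lem_S}(i). The case $p=\infty$ follows on letting $p\to\infty$.

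\subsection{From Haar Unitaries to Circular Elements}

\begin{lem}\label{lem_Haar}
Let $4\le p<\infty$, let $W_r\in\A$ and $X_0,y_r\in M_{1,m}(\A)$ for $r\in[n]$, and put $X(v)=X_0+\sum_rW_rvy_r$. If a Haar unitary $u$ and a circular element $c$ are each free from $\A$, then $\|X(u)\|_p\le\|X(c)\|_p$.
\end{lem}

\begin{proof}
Put
$$S(v)=\begin{pmatrix}0&X(v)\\X(v)^*&0\end{pmatrix},\qquad\Phi(v)=\sigma\big(f(S(v))\big).$$
On a compact interval, $|t|^p$ is a uniform limit of polynomials $f$ with $f^{(4)}\ge0$ on all of $\R$: approximate its fourth derivative by the square of a real polynomial, and integrate. Since $\sigma(|S(v)|^p)=2\|X(v)\|_p^p$, it suffices to prove $\Phi(u)\le\Phi(c)$ for one such $f$, which we fix.

Let $\A_0$ be generated by $\A$ and $u$. Let $\mathcal M=\A_0\ast\C^N$, where the minimal projections $P_1,\dots,P_N$ of $\C^N$ have trace $1/N$. For $\xi\in[-2,2]^N$ put $h(\xi)=\sum\xi_jP_j$. The element $uh(\xi)$ is free from $\A$ and is distributed as $u|h(\xi)|$. So $\Phi(uh(\xi))$ is a polynomial, independent of $N$, in the averages $N^{-1}\sum_j\xi_j^{2k}$. It equals $\Phi(u)$ when the $\xi_j$ are signs. When the $\xi_j$ are classically independent with the standard semicircle law, its expectation tends to $\Phi(c)$ as $N\to\infty$.

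Fix $j$ and all coordinates except $\xi_j=t$. Write $P=P_j$ and $h(\xi)=h_0+tP$. We claim that
\begin{equation}\label{eqn_cavity}
\Phi(uh_0+tuP)=\Phi(uh_0)+N^{-1}G(t)+O(N^{-3/2}),
\end{equation}
where $G$ is a polynomial with $G^{(4)}\ge0$, and the error is uniform in $j$ and $\xi$.

Granting this, let $G_0$ be the even part of $G$. Then $G_0'$ is convex on $[0,\infty)$ and vanishes at $0$, so $s\mapsto G_0(\sqrt s)$ is convex. By Jensen's inequality, the mean of $G$ under the semicircle law is at least its mean at a random sign. We now replace independent random signs by semicircular variables, one coordinate at a time. The total error is $O(N^{-1/2})$, and so $\Phi(u)\le\Phi(c)$.

To prove \eqref{eqn_cavity}, write $S(uh_0+tuP)=S_0+tS_1$. The entries of $S_1$ are sums of terms $aPa'$ with fixed $a,a'\in\A_0$. Thus $\sigma(f(S_0+tS_1)-f(S_0))$ is a fixed linear combination of terms
$$t^k\varphi(Pw_1Pw_2\cdots Pw_k),\qquad(k\ge1),$$
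where each $w_i$ is a fixed word in $h_0$ and elements of $\A_0$.

By repeated centering, such a word $w$ is a linear combination of $1$ and of alternating products of centered elements of $\A_0$ and $\C^N$. The number of terms, the coefficients and the norms of the letters are bounded independently of $N$ and $\xi$. Since $P$ is minimal in $\C^N$, it absorbs any letter of $\C^N$ at either end of a product. If an alternating centered product $w'$ begins and ends in $\A_0$, then freeness gives $\|Pw'P\|_2=\varphi(P)\|w'\|_2$. So $PwP$ is within $O(1/N)$ of $\C P$ in $L^2$. That is,
$$\|PwP-\vartheta(w)P\|_2=O(1/N),\qquad\vartheta(w):=N\varphi(Pw).$$
Replace the factors $Pw_iP$ one at a time, using $\|P\|_2=N^{-1/2}$. This gives
$$\varphi(Pw_1\cdots Pw_k)=\frac1N\prod_i\vartheta(w_i)+O(N^{-3/2})=\frac1N\Tr(Ew_1\cdots Ew_k)+O(N^{-3/2}),$$
where $E\in B(L^2(\mathcal M))$ is the rank one projection onto $\C P$.

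Let $\tilde S_1$ be obtained from $S_1$ by replacing $P$ with $E$. It is a self-adjoint operator of finite rank on $L^2(\mathcal M)^{m+1}$. We have proved \eqref{eqn_cavity} with
$$G(t)=\Tr\big(f(S_0+t\tilde S_1)-f(S_0)\big).$$
This trace is unchanged if $S_0$ and $\tilde S_1$ are compressed to the finite dimensional span of the ranges of $S_0^i\tilde S_1$, $0\le i\le\deg f$. Theorem \ref{thm_He} now gives $G^{(4)}\ge0$.
\end{proof}

\subsection{A Rearrangement Inequality}\label{section_rearrangement}

In this subsection $\mathcal B$ is a von Neumann algebra with a finite normal trace $\sigma$. We fix $t_1,\dots,t_J\ge0$ and put $D=\operatorname{diag}(t_1,\dots,t_J)$. For a tuple $\beta=(\beta_j)$ of positive elements of $\mathcal B$, let $Y$ be the column with entries $\beta_j^{1/2}$. Define
$$H=D+YY^*,\qquad M_\phi(\beta)=Y^*\phi(H)Y,\qquad\Psi_F(\beta)=\int_0^1\sigma\big(Y^*F'(D+sYY^*)Y\big)ds,$$
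for $\phi$ continuous and $F\in C^1$ on $[0,\infty)$. For a tuple $\nu$ of positive scalars, $M_\phi(\nu)$ and $\Psi_F(\nu)$ are computed with $\mathcal B=\C$ and $\sigma(1)=1$. Clearly
\begin{equation}\label{eqn_Psi_bound}
|\Psi_F(\beta)|\le\sigma\Big(\sum_j\beta_j\Big)\sup_{[0,\|H\|]}|F'|.
\end{equation}

If $E_j$ is the $j$th coordinate projection, then $E_j(H-t_j)=E_jYY^*$. For $\phi\in C^1$ it follows that $E_j\phi(H)=\phi(t_j)E_j+E_jYY^*\phi[t_j,H]$, and so
\begin{equation}\label{eqn_recursion}
M_\phi(\beta)=\sum_j\beta_j\big(\phi(t_j)+M_{\phi[t_j,\cdot]}(\beta)\big).
\end{equation}
For a polynomial $F$, iterating this identity gives
\begin{equation}\label{eqn_Psi_poly}
\Psi_F(\beta)=\sum_{k\ge1}\frac1k\sum_{j_1,\dots,j_k}F'[t_{j_1},\dots,t_{j_k}]\,\sigma(\beta_{j_1}\cdots\beta_{j_k}).
\end{equation}

Our goal is the following inequality.

\begin{prop}\label{prop_rearrangement}
Let $F(t)=t^q$ with $q\ge2$ real, and let $L\ge1$. Let $\beta_j=\nu_j\rho_j$, where $\nu_j>0$ and the positive elements $\rho_j\in\mathcal B$ satisfy $\sigma(\rho_j)=1$ and $\sigma(\rho_j^q)\le L^{q-1}$. Then
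$$\Psi_F(\beta)\le L^{-1}\Psi_F(L\nu).$$
\end{prop}

The proof uses two lemmas. The first compares operators with scalars.

\begin{lem}\label{lem_domination}
Let $f(t)=t^\alpha$, and let $\phi=f[w_1,\dots,w_l,\cdot\,]$, where $0\le l\le\alpha$ and $w_i\ge0$. If $0\le\beta_j\le\nu_j1$ for all $j$, then $\|M_\phi(\beta)\|\le M_\phi(\nu)$.
\end{lem}

\begin{proof}
We use downward induction on $l$. Suppose first that $\alpha=l+\theta$ with $0\le\theta<1$. If $\theta=0$, then $\phi=1$ and the claim is clear. Otherwise put $g_\beta=\sum_j\beta_j/(\lambda+t_j)$. The resolvent identity gives $Y^*(\lambda+H)^{-1}Y=g_\beta(1+g_\beta)^{-1}$. By \eqref{eqn_dd},
\begin{equation}\label{eqn_M_integral}
M_\phi(\beta)=C_\theta\int_0^\infty\Big(\sum_j\beta_j-\lambda\,\omega(\lambda)\,g_\beta(1+g_\beta)^{-1}\Big)\lambda^{\theta-1}d\lambda.
\end{equation}
Since $g_\nu$ is a scalar and $0\le g_\beta\le g_\nu$, functional calculus gives
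$$0\le g_\nu(1+g_\nu)^{-1}-g_\beta(1+g_\beta)^{-1}\le g_\nu-g_\beta\le\lambda^{-1}\sum_j(\nu_j-\beta_j).$$
As $0\le\omega\le1$, we conclude that $M_\phi(\beta)\le M_\phi(\nu)$. Also $M_\phi(\beta)\ge0$, because $\phi\ge0$.

If $l+1\le\alpha$, then $\phi(t_j)\ge0$ and $\phi[t_j,\cdot\,]=f[w_1,\dots,w_l,t_j,\cdot\,]$. The claim follows from \eqref{eqn_recursion}, the triangle inequality and the induction hypothesis.
\end{proof}

For $F\in C^2$ put
$$\nabla_j(\beta)=F'(t_j)+M_{F'[t_j,\cdot]}(\beta).$$
When $F$ is a polynomial, \eqref{eqn_recursion} and \eqref{eqn_Psi_poly} show that this is the gradient of $\Psi_F$ in the variable $\beta_j$, with respect to $\sigma$.

\begin{lem}\label{lem_concave}
Let $F(t)=t^q$ with $q\ge2$, and let $\nu$ be a tuple of positive scalars. For $s>0$, the quantity $\nabla_j(s\nu)$ is a non-decreasing concave function of $s^{q-1}$.
\end{lem}

\begin{proof}
Write $\alpha=q-1=l+\theta$, with $l\ge1$ an integer and $0\le\theta<1$, and let $f(t)=t^\alpha$. Apply \eqref{eqn_recursion} $l-1$ times. This expresses $\nabla_j(s\nu)$ as a non-negative combination of $1,s,\dots,s^{l-1}$ and of functions
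$$s^lR(s),\qquad R(s)=s^{-1}M_\phi(s\nu),\quad\phi=f[w_1,\dots,w_l,\cdot\,].$$
Every power $s^k$ with $0\le k\le\alpha$ has the required property. This settles the case $\theta=0$, in which $R$ is constant.

Let $0<\theta<1$, and put $\eta(\lambda)=\big(\sum_j\nu_j/(\lambda+t_j)\big)^{-1}$. By \eqref{eqn_M_integral},
$$R(s)=C_\theta\int_0^\infty\Big(\sum_j\nu_j-\frac{\lambda\,\omega}{\eta+s}\Big)\lambda^{\theta-1}d\lambda.$$
So $R$ is non-negative and increasing, and it remains to prove concavity. The expression in parentheses is bounded, and is $O(1/\lambda)$ at infinity. Integrating $\theta R$ by parts, we find
$$U(s):=\theta R(s)-sR'(s)=C_\theta\int_0^\infty\Big(\frac{\lambda\,\omega'}{\eta+s}+\frac{\omega\,(\eta-\lambda\eta')}{(\eta+s)^2}\Big)\lambda^\theta d\lambda,$$
where the primes under the integral are derivatives in $\lambda$.

The function $\omega$ is non-decreasing. The function $\eta$ is positive, strictly increasing, unbounded and concave, being a multiple of a weighted harmonic mean of affine functions. Hence $\eta-\lambda\eta'$ and $1/\eta'$ are non-negative and non-decreasing. In particular $U\ge0$.

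We claim that $sU(s)$ is non-decreasing. For the first term of the integrand this is clear. In the second, take $\eta$ as the variable of integration. Let $\Xi(\eta)=\lambda^\theta\omega\,(\eta-\lambda\eta')/\eta'$, extended by zero to the left of $\eta(0+)$. Then $\Xi$ is non-decreasing, and the contribution of this term to $sU(s)/C_\theta$ is
$$\int_0^\infty\frac{s\,\Xi(\eta)}{(\eta+s)^2}\,d\eta=\int_0^\infty\frac{\Xi(sr)}{(1+r)^2}\,dr.$$
This proves the claim.

The derivative of $s^lR(s)$ with respect to $s^\alpha$ is $\alpha^{-1}s^{-\theta}(\alpha R-U)$. Finally,
$$\frac d{ds}\Big(s^{-\theta}(\alpha R-U)\Big)=-s^{-\theta-1}\big((l-1)U+(sU)'\big)\le0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_rearrangement}]
Consider the path
$$\beta_j(s)=\nu_j\min(\rho_j,s)=\nu_j\int_0^s1_{(r,\infty)}(\rho_j)\,dr.$$
It starts at $0$ and equals $\beta_j$ for large $s$. For polynomial $F$, the product rule applied to \eqref{eqn_Psi_poly} gives
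\begin{equation}\label{eqn_layer}
\Psi_F(\beta)=\sum_j\nu_j\int_0^\infty\sigma\big(1_{(s,\infty)}(\rho_j)\,\nabla_j(\beta(s))\big)ds.
\end{equation}
Both sides are continuous for $C^2$ convergence of $F$ on compact intervals. So \eqref{eqn_layer} also holds for $F(t)=t^q$.

Since $0\le\beta_j(s)\le s\nu_j$, Lemma \ref{lem_domination} with $\alpha=q-1$ and $l=1$ gives $\|\nabla_j(\beta(s))\|\le\nabla_j(s\nu)$. Therefore
$$\Psi_F(\beta)\le\sum_j\nu_j\,\sigma(h_j(\rho_j)),\qquad h_j(t):=\int_0^t\nabla_j(s\nu)\,ds.$$
By Lemma \ref{lem_concave}, $h_j(t)/t=\int_0^1\nabla_j(rt\nu)\,dr$ is a non-decreasing concave function of $t^{q-1}$. The probability measure $\psi\mapsto\sigma(\rho_j\psi(\rho_j))$ has moment of order $q-1$ at most $L^{q-1}$. Jensen's inequality thus gives $\sigma(h_j(\rho_j))\le h_j(L)/L$. The scalar case of \eqref{eqn_layer} says that $\sum_j\nu_jh_j(L)=\Psi_F(L\nu)$, which completes the proof.
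\end{proof}

\subsection{Proof of Proposition \ref{prop_step}(i)}

Applying Lemma \ref{lem_Haar} to one entry of $v$ at a time, we may assume that $v$ consists of free circular elements. Let $\A'=\A\otimes L^\infty[0,1]$. Take further circular elements $c_1,\dots,c_n$, so that these and the entries of $v$ are free, and free from $\A'$. For $0\le\tau\le1$ define
$$\Theta_{rs}^\tau=v\,(y_ry_s^*\otimes1_{[\tau,1]})\,v^*+c_r\,(b^2\otimes1_{[0,\tau]})\,c_s^*,\qquad Z_\tau=\sum_{r,s}W_r\Theta_{rs}^\tau W_s^*.$$
The operators $Z_\tau$ are positive and uniformly bounded, and $\varphi(Z_0^q)=\|\sum W_rvy_r\|_p^p$.

At the other end, $Z_1=Xb^2X^*$ with $X=\sum W_rc_r$. Put $A=(WW^*)^{1/2}$. Both $X$ and $Ac$ are $\A$-valued circular elements with the covariance maps $a\mapsto\varphi(a)A^2$ and $a\mapsto\varphi(A^2a)1$. They therefore have the same joint $\ast$-distribution with $\A$, and
$$\varphi(Z_1^q)=\|Acb\|_p^p=\|bc^*A\|_p^p=\|bcW\|_p^p.$$
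It remains to show that $\varphi(Z_0^q)\le\varphi(Z_1^q)$.

We use the usual construction of compound free Poisson families \cite[Lecture 12]{NiSp}. If $w$ is a row of free circular elements, free from $\A'$, and the $A_i$ are square matrices over $\A'$, then the variables $wA_iw^*$ are jointly free from $\A'$, and
$$\kappa_j[wA_1w^*,\dots,wA_jw^*]=\sigma(A_1\cdots A_j).$$
Indeed, in the Wick expansion of $\varphi(a_1wA_1w^*\cdots a_kwA_kw^*)$ with $a_i\in\A'$, each pairing groups the $A_i$ by a non-crossing partition and the $a_i$ by its Kreweras complement. In our case the $\Theta_{rs}^\tau$ are jointly free from $\A$, and
$$\kappa_j[\Theta^\tau_{r_1s_1},\dots,\Theta^\tau_{r_js_j}]=(1-\tau)\,\sigma(y_{r_1}y_{s_1}^*\cdots y_{r_j}y_{s_j}^*)+\tau\,\delta_{s_1r_2}\delta_{s_2r_3}\cdots\delta_{s_jr_1}\,\varphi(b^{2j}).$$

For a bounded Borel function $\psi$, put
$$\beta^\tau(\psi)=\sum_{r,s}\varphi\big(W_s^*\psi(Z_\tau)W_r\big)\,y_s^*y_r\in M_m(\A),\qquad\nu^\tau(\psi)=\sum_r\varphi\big(W_r^*\psi(Z_\tau)W_r\big).$$
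When $\psi\ge0$, \eqref{eqn_convex} applies to $\beta^\tau(\psi)$, with $\Tr G=\nu^\tau(\psi)$.

Expand $\varphi(Z_\tau^k)$ in free cumulants and differentiate in $\tau$. The derivative marks one block, made of $j$ of the $k$ cyclically ordered letters $\Theta$. Summing over the partitions of an arc between two consecutive marked letters gives a moment $\varphi(W_s^*Z_\tau^aW_r)$. A marked block with a chosen first element is specified by one of $k$ starting points and by the lengths $a_1,\dots,a_j$ of the gaps. Hence
\begin{equation}\label{eqn_derivative}
\frac d{d\tau}\varphi(Z_\tau^k)=\sum_{j=1}^k\frac kj\sum_{a_1+\dots+a_j=k-j}\Big(\varphi(b^{2j})\prod_{i=1}^j\nu^\tau(t^{a_i})-\sigma\big(\beta^\tau(t^{a_1})\cdots\beta^\tau(t^{a_j})\big)\Big).
\end{equation}

In case (b) of Definition \ref{defn_majorant}, take $k=q$. By H\"older's inequality and \eqref{eqn_convex}, the last trace has modulus at most $K_{2j}(y)^{2j}\prod_i\nu^\tau(t^{a_i})$. So the derivative is non-negative, as required.

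In case (a), we have $\varphi(b^{2j})=L^{j-1}$. Partition a fixed interval $[0,\sup_\tau\|Z_\tau\|]$ into intervals $I_j$, and choose $t_j\in I_j$. Put $\beta_j=\beta^\tau(1_{I_j})$ and $\nu_j=\nu^\tau(1_{I_j})$, and discard the indices with $\nu_j=0$. For $F(t)=t^k$ we have
$$F'[s_1,\dots,s_j]=k\sum_{a_1+\dots+a_j=k-j}s_1^{a_1}\cdots s_j^{a_j}.$$
Comparing \eqref{eqn_derivative} with \eqref{eqn_Psi_poly}, we see that for every polynomial $F$,
\begin{equation}\label{eqn_limit}
\frac d{d\tau}\varphi(F(Z_\tau))=\lim\big(L^{-1}\Psi_F(L\nu)-\Psi_F(\beta)\big),
\end{equation}
where the limit is taken as the mesh of the partition tends to $0$.

By \eqref{eqn_convex}, the elements $\rho_j=\beta_j/\nu_j$ satisfy $\sigma(\rho_j)=1$ and $\sigma(\rho_j^q)\le K_p(y)^p\le L^{q-1}$. So Proposition \ref{prop_rearrangement} applies. The sums $\sum\beta_j=\beta^\tau(1)$ and $\sum\nu_j=\|W\|_2^2$ depend neither on $\tau$ nor on the partition. Hence all the operators $Z_\tau$ and $H$ involved have spectrum in one compact interval $[0,C]$. Choose a polynomial $F$ with $F(0)=0$ and $|F'(t)-qt^{q-1}|\le\varepsilon$ on $[0,C]$. By \eqref{eqn_Psi_bound} and Proposition \ref{prop_rearrangement}, the right side of \eqref{eqn_limit} is at least $-2\varepsilon\|W\|_2^2$. Integrating over $\tau$ and letting $\varepsilon\to0$ gives $\varphi(Z_0^q)\le\varphi(Z_1^q)$. \qed

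\subsection{Proof of Proposition \ref{prop_step}(ii)}

Put $\theta=q-1\in(0,1)$ and $X=\sum W_ruy_r$. The entries $X_1,\dots,X_m$ of this row lie in the closed span $\mathcal H$ of $\A u\A$ in $L^2$. We identify $\mathcal H$ with $L^2(\A)\otimes L^2(\A)$ by $\xi u\zeta\mapsto\xi\otimes\zeta$. Define
$$B=WW^*\otimes1,\qquad Y:L^2(\A)^m\to\mathcal H,\quad Y\zeta=\sum_rW_r\otimes y_r\zeta.$$
For $S\in B(L^2(\A))\overline\otimes\A$ we have $Y^*SY\in M_m(\A)$ and $\sum_f\langle SX_f,X_f\rangle=\sigma(Y^*SY)$.

Since $u^*\A u$ is free from $\A$, for $a_1,\dots,a_4\in\A$ we have
$$\varphi(u^*a_1ua_2u^*a_3ua_4)=\varphi(a_1a_3)\varphi(a_2)\varphi(a_4)+\varphi(a_1)\varphi(a_3)\varphi(a_2a_4)-\prod_{i=1}^4\varphi(a_i).$$
It follows that left multiplication by $XX^*$, compressed to $\mathcal H$, equals
$$B+YY^*-\sum_r|W_r\rangle\langle W_r|\otimes1\ \le\ B+YY^*.$$
The function $t^\theta$ is operator concave and operator monotone. Therefore
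$$\|X\|_p^p=\sum_f\langle(XX^*)^\theta X_f,X_f\rangle\le\sigma\big(Y^*(B+YY^*)^\theta Y\big).$$
Put $g_\lambda=Y^*(\lambda+B)^{-1}Y$. The integral formula for $t^\theta$ and the resolvent identity give
$$\sigma\big(Y^*(B+YY^*)^\theta Y\big)-\sigma(Y^*B^\theta Y)=C_\theta\int_0^\infty\sigma\big(g_\lambda^2(1+g_\lambda)^{-1}\big)\lambda^\theta d\lambda.$$
We have $0\le g_\lambda\le Y^*Y/\lambda$, and the trace of an increasing function is monotone. So the right side is at most its value for $B=0$, which is $\sigma((Y^*Y)^q)$.

Finally, $\sigma(Y^*B^\theta Y)=\|W\|_p^p$. Also $Y^*Y=\sum\varphi(W_s^*W_r)y_s^*y_r$, so $\sigma((Y^*Y)^q)\le K_p(y)^p\|W\|_2^p$ by \eqref{eqn_convex}. \qed

\subsection{Optimality of the Constant}\label{section_optimal}

It suffices to consider families with one element $x=zb$, where $z$ is a Haar unitary free from $b$, and to take $T=x^d$. Then $K_p=\|x\|_p/\|x\|_2$ and $\|T\|_2=\|x\|_2^d$.

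Taking $b=1^{[L]}$ and letting $L\to\infty$, Lemma \ref{lem_S} shows that the constant is at least $\|c^{d-1}\|_p$.

Next let $2<p<\infty$, and take $b^2=1+LP$, where $P$ is a projection of trace $L^{-(1+q)/2}$. As $L\to\infty$, we have $\|x\|_2\to1$ and $\|x\|_p^p\sim L^q\varphi(P)\to\infty$. Let $P_1,\dots,P_d$ be free copies of $P$, and define
$$Y_0=1,\qquad Y_k=Y_{k-1}+L\,Y_{k-1}^{1/2}P_kY_{k-1}^{1/2}.$$
Then $Y_d$ is distributed as $|x^d|^2$. For positive $A,B$ one has $\varphi((A+B)^q)\ge\varphi(A^q)+\varphi(B^q)$. Since $P_kY_{k-1}P_k\ge P_k$, this gives $\varphi(Y_k^q)\ge\varphi(Y_{k-1}^q)+L^q\varphi(P)$. Hence $\|x^d\|_p^p\ge dL^q\varphi(P)$, and the constant is at least $d^{1/p}$. The proof of Theorem \ref{thm_main} is complete.

\begin{rem}\label{rem_necessary}
For each individual family, the best $L^2$-$L^p$ constant in degree $d$ lies between $K_p$ and $\gamma_{d,p}K_p$. For the lower bound, take a unit vector $y$ in the span of the family. By Lemma \ref{lem_decouple}, $y^d$ has the same norms as $T=y_1\cdots y_d$, where the $y_j$ are free copies of $y$. The conditional expectation of $TT^*$ onto the algebra of $y_1$ is $y_1y_1^*$. Thus $\|y^d\|_p\ge\|y\|_p$, while $\|y^d\|_2=1$.
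\end{rem}

\section{Strong Haagerup Inequalities for Invariant Families and Arrays}\label{section_symmetric}

In this section we normalize the reference variable so that $\|x\|_2=1$. Let $g_r$, $r\in\Lambda$, be the canonical self-adjoint unitary generators of a free product of copies of $\Z_2$, with its canonical trace.

Specializing \eqref{eqn_inv} to permutation matrices shows that an $H^+$-invariant family is identically distributed. Specializing it to $u_{rs}=\delta_{rs}g_r$ shows that
\begin{equation}\label{eqn_vanish}
\varphi\big(x_{i(1)}^{\epsilon(1)}\cdots x_{i(k)}^{\epsilon(k)}\big)=0\quad\text{unless}\quad g_{i(1)}\cdots g_{i(k)}=1.
\end{equation}
Equivalently, $\{x_r\}$ and $\{g_r\otimes x_r\}$ have the same joint $\ast$-distribution. These are the only consequences of $H^+$-invariance needed for the upper bounds.

\begin{lem}\label{lem_Khintchine}
Let $\{x_r\}$ be identically distributed and satisfy \eqref{eqn_vanish}. Then
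$$K_{2k}\le\|c\|_{2k}\|x\|_{2k}\quad(k\in\N),\qquad K_p\le2\|x\|_p\quad(2\le p\le\infty).$$
\end{lem}

\begin{proof}
By \eqref{eqn_vanish} the $x_r$ are orthonormal. Expand $\|\sum\alpha_rx_r\|_{2k}^{2k}$ with $|\alpha|=1$. Each moment has modulus at most $\|x\|_{2k}^{2k}$, and it vanishes unless some non-crossing pairing of $[2k]$ joins only equal indices. For a fixed pairing, the moduli of the coefficients sum to $1$. There are $\|c\|_{2k}^{2k}$ such pairings, which proves the first bound.

The second follows from the free Khintchine inequality (cf.\ \cite{HaPi})
\begin{equation}\label{eqn_HP}
\Big\|\sum_rg_r\otimes w_r\Big\|_p\le2\Big(\sum_r\|w_r\|_p^2\Big)^{1/2},\qquad(2\le p\le\infty).
\end{equation}
For $p=2$ this is orthogonality. For $p=\infty$, write $g_r=Q_rg_r+g_rQ_r$, where $Q_r$ projects onto the reduced words beginning with $g_r$, and use that the $Q_r$ are mutually orthogonal. The remaining cases follow by complex interpolation.
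\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_H}]
The case $p=2$ is trivial. Let $p\ge4$ be an even integer, and define $L\ge1$ by $L^{1/2-1/p}=\|x\|_p$. H\"older's inequality gives $\|x\|_{2k}^{2k}\le L^{k-1}$ for $1\le k\le p/2$. By Lemma \ref{lem_Khintchine}, $b=|c|^{[L]}$ is a $p$-majorant of type (b). Corollary \ref{cor_iterate}(ii) and Lemma \ref{lem_S}(i) now give
$$\|T\|_p\le\|c^{2d-1}\|_p\|x\|_p\|T\|_2.$$
The case $p=\infty$ follows by a limit.

For optimality, let $w_r=g_r^{[L]}$, $r\in[n]$, with the same projection $P_L$ for every $r$. The $g_r$ are free, identically distributed and even, so they are $H^+$-invariant (see \cite{BaCuSp} or \cite[Remark 3.2]{Br}). The same holds for the $w_r$, whose moments of each order differ from those of the $g_r$ by a constant factor.

Put $x_r=zw_r$, with $z$ a Haar unitary free from the $w_r$. A $\ast$-moment of the $x_r$ is a linear combination of the partitioned moments $\varphi_\pi[w_{i(1)},\dots,w_{i(k)}]$, $\pi\in NC(k)$, with coefficients independent of $i$. Each partitioned moment satisfies \eqref{eqn_inv}, as one sees by summing over one interval block at a time. So $\{x_r\}$ satisfies the hypotheses of the theorem, and $\|x\|_p=L^{1/2-1/p}$.

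Let $s_n=n^{-1/2}\sum g_r$ and
$$T=\Big(n^{-1/2}\sum_rx_r\Big)^d=\big(zs_n^{[L]}\big)^d.$$
Letting $L\to\infty$, Lemma \ref{lem_S}(ii) shows that the best constant is at least $\|\Pi_d(s_n)\|_p$. By the free central limit theorem, $|s_n|\to|c|$ in moments. Hence
$$\liminf_n\|\Pi_d(s_n)\|_p\ge\|\Pi_d(|c|)\|_p=\|c^{2d-1}\|_p.$$

For arbitrary $p>2$, the upper bound $2\gamma_{d,p}$ follows from Theorem \ref{thm_main} and Lemma \ref{lem_Khintchine}. The lower bound $\gamma_{d,p}$ holds because the one-element families of Section \ref{section_optimal} are $H^+$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
We may assume that $\Lambda=[n]$ and $p<\infty$. Realize $x_r$ as $v_rh_r$, where the $v_r$ are Haar unitaries, the $h_r$ are copies of $|x|$, and all of them are free. Then $x_r=vy_r$, where $y_r\in M_{n,1}(\A)$ has $h_r$ in row $r$ and zeros elsewhere. The $y_r$ are orthonormal, and
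$$y(\alpha)^*y(\alpha)=\sum_r|\alpha_r|^2h_r^2.$$
So $K_p(y)\le\|x\|_p$, and $1^{[L]}$ is a $p$-majorant when $L^{1/2-1/p}=\|x\|_p$. Corollary \ref{cor_iterate}(i) and Lemma \ref{lem_S}(i) give the inequality.

For optimality, take free Haar unitaries $x_r$ and $T=(n^{-1/2}\sum_{r\le n}x_r)^d$. Then $\|T\|_2=1$, and $T\to c^d$ in $\ast$-moments as $n\to\infty$. So $\liminf_n\|T\|_p\ge\|c^d\|_p$ for all $4\le p\le\infty$.
\end{proof}

The next result sharpens \cite[Theorem 4.1]{Br}.

\begin{thm}\label{thm_arrays}
Let $\{x_{rs}\}_{1\le r,s\le n}$ be $H_n^+$-bi-invariant and invariant under free complexification, and let $x$ be any entry. Then every homogeneous polynomial $T$ of degree $d$ in the array satisfies
$$\|T\|_p\le4\gamma_{d,p}\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2,\qquad(2<p\le\infty).$$
\end{thm}

\begin{proof}
Specializing both actions as above shows that the entries are identically distributed, and that the array is distributed as $\{g_r\otimes g_s\otimes x_{rs}\}$. In particular the entries are orthonormal. Two applications of \eqref{eqn_HP} give $K_p\le4\|x\|_p$. Now apply Theorem \ref{thm_main}.
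\end{proof}

\section{Applications to Free Unitary Quantum Groups}\label{section_qg}

Let $n\ge2$, and let $u_{rs}\in L^\infty(U_n^+)$ now denote the coefficients of the fundamental corepresentation of the free unitary quantum group. For homogeneous polynomials in these variables and $p\in2\N\cup\{\infty\}$, the constant obtained in \cite[Theorem 6.3]{Br} is $4^6(3e)^3\sqrt e\sqrt{d+1}$.

\begin{thm}\label{thm_unitary}
Every homogeneous polynomial $T$ of degree $d$ in $\{u_{rs}\}_{1\le r,s\le n}$ satisfies
$$\|T\|_p\le4\gamma_{d,p}\|T\|_2\quad(2<p\le\infty),\qquad\|T\|_p\le2\|c^{2d-1}\|_p\|T\|_2\quad(p\in2\N\cup\{\infty\}).$$
In particular $\|T\|_\infty\le2\sqrt{2ed}\,\|T\|_2$.
\end{thm}

\begin{proof}
We use the following facts, as in \cite[Section 6]{Br}. The Haar state is tracial. The array is invariant under free complexification \cite{Ba}. It is bi-invariant under $U_n^+$, and hence under $H_n^+$ and the classical unitary group. Finally, $\|u_{11}\|_2^2=1/n$ and $\|u_{11}\|_\infty^2=4/(n+2)$ by \cite{BaCoZJ}, so that $\|u_{11}\|_p/\|u_{11}\|_2\le2$.

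By the singular value decomposition, every element $\sum a_{rs}u_{rs}$ has the same $\ast$-distribution as some $\sum\alpha_ru_{rr}$. So the array has the same constants $K_p$ as its diagonal. The diagonal is identically distributed and satisfies \eqref{eqn_vanish}, so Lemma \ref{lem_Khintchine} applies. The first inequality now follows from Theorem \ref{thm_main}. The second follows from the first paragraph of the proof of Theorem \ref{thm_H}, which uses only these bounds on $K_{2k}$.
\end{proof}

\begin{rem}
The character $\sum_ru_{rr}$ is circular \cite{Ba}. Its $d$th power shows that the operator norm constant for $U_n^+$ is at least $\|c^d\|_\infty\ge\sqrt{ed}$. So the last bound in Theorem \ref{thm_unitary} is within a factor $2\sqrt2$ of the best one. We have not determined the exact constants in Theorems \ref{thm_arrays} and \ref{thm_unitary}. Nor have we determined the exact constant in Theorem \ref{thm_H} when $p$ is finite and not an even integer, or in the setting of Theorem \ref{thm_free} when $2<p<4$.
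\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} Banica, T.: Le groupe quantique compact libre $U(n)$. Comm. Math. Phys. 190, 143--172 (1997).

\bibitem{BaBiCo} Banica, T., Bichon, J., Collins, B.: The hyperoctahedral quantum group. J. Ramanujan Math. Soc. 22, 345--384 (2007).

\bibitem{BaCoZJ} Banica, T., Collins, B., Zinn-Justin, P.: Spectral analysis of the free orthogonal matrix. Int. Math. Res. Not. 2009, 3286--3309 (2009).

\bibitem{BaCuSp} Banica, T., Curran, S., Speicher, R.: De Finetti theorems for easy quantum groups. Ann. Probab. 40, 401--435 (2012).

\bibitem{Br} Brannan, M.: Quantum symmetries and strong Haagerup inequalities. Comm. Math. Phys. 311, 21--53 (2012). arXiv:1101.0033.

\bibitem{dS} de la Salle, M.: Strong Haagerup inequalities with operator coefficients. J. Funct. Anal. 257, 3968--4002 (2009).

\bibitem{Ha} Haagerup, U.: An example of a nonnuclear C$^\ast$-algebra, which has the metric approximation property. Invent. Math. 50, 279--293 (1978/79).

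\bibitem{HaMo} Haagerup, U., M\"oller, S.: The law of large numbers for the free multiplicative convolution. arXiv:1211.4457.

\bibitem{HaPi} Haagerup, U., Pisier, G.: Bounded linear operators between C$^\ast$-algebras. Duke Math. J. 71, 889--925 (1993).

\bibitem{He1} Hein\"avaara, O.: Planes in Schatten-3. J. Funct. Anal. 287 (2024).

\bibitem{He2} Hein\"avaara, O.: Tracial joint spectral measures. Invent. Math. 239, 505--564 (2025). arXiv:2310.03227.

\bibitem{JuPaXu} Junge, M., Parcet, J., Xu, Q.: Rosenthal type inequalities for free chaos. Ann. Probab. 35, 1374--1437 (2007).

\bibitem{KeMi} Kemp, T., Miyagawa, A.: The strong Haagerup inequality for $q$-circular systems. arXiv:2409.03177.

\bibitem{KeSp} Kemp, T., Speicher, R.: Strong Haagerup inequalities for free $R$-diagonal elements. J. Funct. Anal. 251, 141--173 (2007).

\bibitem{La} Larsen, F.: Powers of R-diagonal elements. J. Operator Theory 47, 197--212 (2002).

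\bibitem{Lo} Lorentz, G. G.: An inequality for rearrangements. Amer. Math. Monthly 60, 176--179 (1953).

\bibitem{NiSp} Nica, A., Speicher, R.: Lectures on the combinatorics of free probability. LMS Lecture Note Series 335, Cambridge Univ. Press (2006).

\bibitem{Or} Oravecz, F.: On the powers of Voiculescu's circular element. Studia Math. 145, 85--95 (2001).

\bibitem{RiXu} Ricard, \'E., Xu, Q.: Khintchine type inequalities for reduced free products and applications. J. Reine Angew. Math. 599, 27--59 (2006).

\bibitem{Ut} Utev, S. A.: Extremal problems in moment inequalities. In: Limit theorems of probability theory, Trudy Inst. Mat. 5, 56--75, Nauka, Novosibirsk (1985).

\bibitem{Yo} Youn, S.-G.: Strong Haagerup inequalities on non-Kac free orthogonal quantum groups. arXiv:2109.01964.

\end{thebibliography}
\end{document}
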